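\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}

\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\A{\mathcal A}
\def\RR{\mathscr R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aug}{\operatorname{aug}}

\begin{document}

\title[Liouville theorems and virtually nilpotent groups]
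{A converse to the Liouville theorems of De Giorgi, Moser, and Colding--Minicozzi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group acting properly discontinuously and cocompactly on a manifold is virtually nilpotent if and only if three qualitative Liouville theorems hold for an invariant diffusion operator and its small perturbations. We also reduce the converse of Kleiner's theorem, with finite dimension assumed in all degrees, to residually torsion-free nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Our subject is the information which Liouville theorems carry about the underlying space. For a diffusion operator $L$ on a complete manifold $M$ with origin $x_0$, write $|x|=d(x,x_0)$, and let $\H^d(M,L)$ be the space of $L$-harmonic functions which are $O(|x|^d)$ at infinity. The Liouville theorems in question are
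\begin{enumerate}[label=(L\arabic*)]
\item\label{l1} positive $L$-harmonic functions are constant;
\item\label{l2} $\H^d(M,L)$ consists of constants for some $d>0$;
\item\label{l3} $\H^d(M,L)$ has finite dimension for all $d\ge0$.
\end{enumerate}
For Laplacians of non-negative Ricci curvature, they are due to Yau, Cheng--Yau, and Colding--Minicozzi \cite{Ya,CY,CM}. For uniformly elliptic operators in divergence form on Euclidean space, the first two go back to Moser and De Giorgi; see \cite{Mo}.

Throughout, $M$ is non-compact and connected, and $\Gamma$ is a group which acts effectively, properly discontinuously, and cocompactly on $M$. We fix a $\Gamma$-invariant Riemannian metric and a $\Gamma$-invariant smooth volume element $\nu$, take divergences with respect to $\nu$, and set $L=-\dv\nabla$. Besides $L$, we consider the \emph{uniformly elliptic operators}
\begin{align*}
	L_A=-\dv(A\nabla),
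\end{align*}
where $A$ is a smooth field of symmetric endomorphisms of $TM$ whose eigenvalues lie between two positive constants. We do not require $A$ to be invariant.

If $\Gamma$ is virtually nilpotent, then all $L_A$ satisfy \ref{l1}--\ref{l3}. The discrete version of \ref{l3} is the main step in Kleiner's proof of Gromov's theorem \cite{Kl}. Meyerovitch and Yadin conjectured its converse and proved it for virtually solvable and for linear groups \cite{MY}; see \cite{PY} for connected groups. For arbitrary groups, Meyerovitch, Perl, Tointon, and Yadin showed that finite dimension forces the harmonic functions to be polynomials on a subgroup of finite index \cite{MPTY}. This describes the image of $\Gamma$ in its action on $\H^d$, but not the kernel. By means of Lyons--Sullivan discretization, Ballmann and Polymerakis transferred the solvable case to $L$ and recorded the conjecture in that setting \cite{BP}.

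\subsection{Main results}
Our first result is a converse which needs no algebraic assumption on $\Gamma$.

\begin{theo}\label{thma}
The following are equivalent:
\begin{enumerate}
\item\label{a1} $\Gamma$ is virtually nilpotent;
\item\label{a2} every uniformly elliptic operator $L_A$ satisfies \ref{l1}, \ref{l2}, and \ref{l3};
\item\label{a3} $L$ satisfies \ref{l1} and \ref{l3}, and there is an $\ve>0$ such that $L_A$ satisfies \ref{l2} whenever $\sup|A-\id|\le\ve$.
\end{enumerate}
\end{theo}

A scale invariant Harnack inequality is known to imply metric doubling \cite{BM}, hence polynomial growth. In contrast, the conditions in Theorem \ref{thma} contain no estimate. There is no bound on the dimensions in \ref{l3}, and the exponent in \ref{l2} may depend on $A$.

The proof has three parts, which are of separate interest. Say that a finitely generated group has \emph{unbounded class} if it has torsion-free nilpotent quotients of arbitrarily large nilpotency class. The first part concerns the invariant operator alone.

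\begin{theo}\label{thmb}
If $L$ satisfies \ref{l3}, then either $\Gamma$ is virtually nilpotent, or a subgroup of finite index in $\Gamma$ has unbounded class.
\end{theo}

For an infinite group $G$ with a finite symmetric generating set $S$, let $|g|$ be the word length and $B(r)$ be the ball of radius $r$. For finite $F\subseteq G$, set $|\partial F|=\sum_{s\in S}|Fs\setminus F|$.

\begin{theo}\label{thmc}
If $G$ has unbounded class, then every finite non-empty $F\subseteq G$ satisfies
\begin{align*}
	|F|\le2(1+\log_2|F|)\,|\partial F|.
\end{align*}
\end{theo}

Up to a constant, this is the inequality of Coulhon and Saloff-Coste for groups of exponential growth \cite{CS1}. Grigorchuk's lower bound $e^{c\sqrt r}$ for the growth of the groups at hand \cite{Gr} would give it only with $\log^2|F|$, which is too weak for our purpose. The third part involves the isoperimetric profile inside balls (compare \cite{Te}),
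\begin{align*}
	J(r)=\max\{|F|/|\partial F| \mid \emptyset\ne F\subseteq B(r)\}.
\end{align*}

\begin{theo}\label{thmd}
Suppose that $\Hom(\Gamma,\R)\ne0$ and that the profile of $\Gamma$ satisfies $J(r)=o(r)$. Then, for any $\ve>0$, there are $A$ with $\sup|A-\id|\le\ve$ and a non-constant function $h$ which belongs to $\H^d(M,L_A)$ for all $d>0$. If $J(r)=o(r/\ln\ln r)$, then $A$ and $h$ may be chosen such that $h$ is bounded.
\end{theo}

That Liouville properties need not survive a quasi-isometric change of metric was discovered by Lyons \cite{Ly}.

\subsection{Applications}
Under a mild growth restriction, which all groups of growth at most $\exp(r^\beta)$ with $\beta<1$ satisfy, only bounded harmonic functions of the perturbed operators matter.

\begin{coro}\label{core}
Suppose that $\ln|B(r)|=o(r/\ln\ln r)$ in $\Gamma$. Then $\Gamma$ is virtually nilpotent if and only if $L$ satisfies \ref{l3} and bounded $L_A$-harmonic functions are constant for all $A$ uniformly close to $\id$.
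\end{coro}

For many groups, no perturbation is needed.

\begin{coro}\label{corf}
Suppose that $\Gamma$ has a normal subgroup which is a torsion group or a simple group and whose quotient is virtually solvable. Then $L$ satisfies \ref{l3} if and only if $\Gamma$ is virtually nilpotent.
\end{coro}

\begin{rem}
We do not prove the conjecture of Meyerovitch and Yadin itself. We use finite dimension in all degrees, not in a single one. Moreover, we do not decide whether \ref{l3} for $L$ alone excludes groups of unbounded class. Theorem \ref{group} shows that, if some group which is not virtually nilpotent satisfies the discrete version of \ref{l3}, then so does such a group which is residually torsion-free nilpotent. The assumptions \ref{l1} and \ref{l2} serve only to treat this remaining case.
\end{rem}

\begin{rem}
If $L$ is the Laplacian of a metric $g$ and $n=\dim M\ge3$, then the $L_A$-harmonic functions are the harmonic functions of $(\det A)^{1/(n-2)}g(A^{-1}\cdot,\cdot)$. Our results are then statements about metrics which are bi-Lipschitz to $g$.
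\end{rem}

\subsection{Structure of the article}
Theorems \ref{thmb}, \ref{thmc}, and \ref{thmd} are proved in Sections \ref{secinv}, \ref{seciso}, and \ref{secper}, which are independent of each other. In Section \ref{secfin}, we deduce Theorem \ref{thma} and the two corollaries.

\tableofcontents

\section{Invariant operators}
\label{secinv}

A probability measure $\mu$ on a finitely generated group $G$ is \emph{courteous} if it is symmetric, has a finite exponential moment, and its support generates $G$. Let $\H^d(G,\mu)$ be the space of functions $f=O(|g|^d)$ with $f(g)=\sum_s\mu(s)f(gs)$. In this section, $d\ge1$ is an integer. We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f1} Unless $\Gamma$ is virtually $\Z$ or $\Z^2$, there is a courteous $\mu$ on $\Gamma$ such that $\H^d(M,L)\cong\H^d(\Gamma,\mu)$ for all $d$ \cite[Theorem B, Sections 2.5 and 5]{BP}.
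\item\label{f2} If $H\subseteq G$ has finite index, then the hitting measure $\mu_H$ is courteous and $\H^d(G,\mu)\cong\H^d(H,\mu_H)$. If $\dim\H^1(G,\mu)<\infty$, then $G$ is amenable \cite{MY}.
\item\label{f3} If $\dim\H^1(G,\mu)<\infty$, then there is a normal subgroup $H$ of finite index such that $\partial_u\partial_vf=0$ for all $f\in\H^1(G,\mu)$ and $u,v\in H$, where $\partial_uf(g)=f(ug)-f(g)$ \cite[Theorem 1.3]{MPTY}.
\end{enumerate}
By \ref{f1}, Theorem \ref{thmb} follows from its discrete version.

\begin{thm}\label{group}
Let $\mu$ be courteous, and suppose that $\dim\H^d(G,\mu)<\infty$ for all $d$. If no subgroup of finite index in $G$ has unbounded class, then $G$ is virtually nilpotent.
\end{thm}

\subsection{Reductions}
Homomorphisms to $\R$ are harmonic for courteous measures. Hence, by \ref{f2}, the first Betti numbers of the subgroups of finite index are bounded. Passing to such a subgroup, we may assume that they are all equal to $b_1(G)$. Replacing $\mu$ by $(\delta_1+\mu)/2$, we may assume that convolution with $\mu$ is a non-negative operator. We choose $S$ in the support of $\mu$, with $1\notin S$.

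Let $K_j$ be the set of elements of $G$ which have a non-zero power in the $j$-th term of the lower central series. Then $G/K_j$ is the largest torsion-free nilpotent quotient of class less than $j$. By assumption, there is a $c\ge1$ such that
\begin{align*}
	K:=K_{c+1}=K_j\quad\text{for all $j>c$.}
\end{align*}
We set $N=G/K$ and will show that $K$ is finite.

\begin{lem}\label{cohom}
If $W$ is an orthogonal representation of $G$ of finite dimension without non-zero fixed vectors, then $H^1(G,W)=0$.
\end{lem}

\begin{proof}
Let $b$ be a cocycle. Since $1-\mu$ is invertible on $W$, we can add a coboundary to arrange that $\sum\mu(s)b(s)=0$. Then the components of $b$ are in $\H^1(G,\mu)$. We show that $b=0$. The span of $b(G)$ is invariant, so we may assume that it is $W$. For $u$ in the subgroup $H$ from \ref{f3} and all $g\in G$,
\begin{align*}
	0=\partial_u\partial_ub(g)=(u-1)b(u)+(u-1)^2b(g).
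\end{align*}
Since $b(1)=0$, we get $(u-1)^2=0$ on $W$, and so the orthogonal map $u$ is the identity. Thus $b|_H$ is a homomorphism, and $b(gug^{-1})=gb(u)$. Since $b_1(H)=b_1(G)$, it extends to a homomorphism on $G$. Therefore $b(u)$ is a fixed vector and vanishes. Hence $b$ takes finitely many values, and $b=0$ by the maximum principle.
\end{proof}

\subsection{Powers of the augmentation ideal}
Let $\RR$ be the convolution algebra of real functions $\vf$ on $G$ such that
\begin{align*}
	\|\vf\|_{(d)}=\sum_g|\vf(g)|(1+|g|)^d<\infty\quad\text{for all $d\ge0$},
\end{align*}
with the involution $g^*=g^{-1}$. Let $I$ be the kernel of $\aug(\vf)=\sum\vf(g)$, and set $\Delta=1-\mu$. A function of polynomial growth is a linear form on $\RR$, and it is harmonic if and only if it vanishes on $\RR\Delta$. For $\alpha=(s_1,\dots,s_j)\in S^j$, where $S^j$ denotes the set of $j$-tuples, put $e_\alpha=(s_1-1)\cdots(s_j-1)$.

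\begin{lem}\label{taylor}
We have $I^j=\sum_{\alpha\in S^j}\RR e_\alpha$. There is a linear projection $P_j$ of $\RR$ onto $I^j$ such that $1-P_j$ has finite rank and is continuous for $\|\cdot\|_{(j)}$, and such that
\begin{align*}
	P_j\vf=\sum_{\alpha\in S^j}\vf_\alpha e_\alpha
	\quad\text{with}\quad
	\|\vf_\alpha\|_{(0)}\le C_j\|\vf\|_{(j)}.
\end{align*}
\end{lem}

\begin{proof}
For each $g$, choose a shortest word $g=s_1\cdots s_r$. Since $g-1=\sum_is_1\cdots s_{i-1}(s_i-1)$, we obtain linear maps $D_s\colon\RR\to\RR$ with
\begin{align}\label{fox}
	\vf=\aug(\vf)+\sum_{s\in S}(D_s\vf)(s-1)
	\quad\text{and}\quad
	\|D_s\vf\|_{(d)}\le\|\vf\|_{(d+1)}.
\end{align}
The first assertion follows by induction. Iterating \eqref{fox}, we write $\vf$ as a sum of the required form plus an element $T\vf$ of the span $E$ of the $e_\alpha$ of length less than $j$, where $T$ is linear and continuous for $\|\cdot\|_{(j)}$. Choose a complement of $E\cap I^j$ in the finite dimensional space $E$, and add the component of $T\vf$ in $E\cap I^j$ to the sum.
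\end{proof}

The graded algebra $\A=\bigoplus_jI^j/I^{j+1}$ is generated by the classes $X_s$ of the $s-1$, and $X_s^*=-X_s$. Recall that, if $g$ is a commutator of weight $j$ in $S$, then $g-1\in I^j$ and its class is the corresponding Lie bracket of the $X_s$. Moreover, $g^n-1\in I^j$ with $n\ge1$ implies $g-1\in I^j$, since $1+g+\dots+g^{n-1}$ is invertible modulo $I^j$. Therefore
\begin{align}\label{flat}
	k-1\in I^j\quad\text{for all $k\in K$ and all $j$,}
\end{align}
and all brackets of length greater than $c$ in the $X_s$ vanish.

We have $\Delta=\frac12\sum_g\mu(g)(g-1)^*(g-1)$. Inserting \eqref{fox}, we see that $\Delta\in I^2$ and that its class is
\begin{align}\label{symbol}
	Q=\sum_{s,t\in S}q_{st}X_s^*X_t,
	\quad
	q_{st}=\frac12\sum_g\mu(g)\aug(D_sg)\aug(D_tg).
\end{align}
The terms with $g\in S$ show that $(q_{st})$ is positive definite.

\begin{lem}\label{posit}
Let $\A=\bigoplus\A_i$ be a real graded algebra with involution, generated by finitely many $X_s=-X_s^*\in\A_1$ whose brackets of length greater than $c$ vanish. Let $Q=\sum q_{st}X_s^*X_t$ with $(q_{st})$ positive definite, and let $j>1$ be congruent to $1$ modulo $c!$. Let $\omega$ be a linear form on $\A_{2j}$ such that $\omega(a^*b)$ is a symmetric positive semi-definite form on $\A_j$ and $\omega(\A_{2j-2}Q)=0$. Then $\omega=0$.
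\end{lem}

\begin{proof}
We use induction on the dimension of the Lie algebra generated by the $X_s$, the case of dimension zero being trivial. Let $Z\ne0$ be a homogeneous element of its center, of degree $e\le c$. Then $Z$ is central in $\A$, and $Z^*=-Z$. Call $b\in\A_j$ null if $\omega(b^*b)=0$. For such $b$, the Cauchy--Schwarz inequality gives $\omega(\A_jb)=0$.

Let $p=(j-1)/e$. Then $X_sZ^p\in\A_j$ and
\begin{align*}
	\sum q_{st}\,\omega\big((X_sZ^p)^*X_tZ^p\big)=(-1)^p\omega(Z^{2p}Q)=0.
\end{align*}
Hence all $X_sZ^p$ are null. Since $\A_{j+1}=\sum\A_jX_s$, the form $\omega$ vanishes on all multiples of $Z^p$. Suppose that it vanishes on all multiples of $Z^i$, where $2\le i\le p$. Since $2(i-1)\ge i$, the elements of $\A_{j-(i-1)e}Z^{i-1}$ are null, and so $\omega$ vanishes on all multiples of $Z^{i-1}$. We conclude that $\omega$ descends to $\A/Z\A$, where the induction hypothesis applies.
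\end{proof}

\subsection{A subelliptic estimate}
We let $\RR$ act on $\ell^2(G)$ by left convolution and write $\|\vf\|$ for the operator norm. For $\xi\in\ell^2(G)$, set
\begin{align*}
	a_j(\xi)=\max_{\alpha\in S^j}\|e_\alpha\xi\|.
\end{align*}
The next inequality is modeled on those of Rothschild and Stein for nilpotent Lie groups \cite{RS}. The passage from almost invariant vectors to harmonic functions in its proof is a higher order form of the usual construction of harmonic cocycles; compare \cite{Kl,Oz,Sh}.

\begin{prop}\label{subell}
If $j>1$ is congruent to $1$ modulo $c!$, then there is a constant $C$ such that $a_j(\xi)\le Ca_{j-2}(\Delta\xi)$ for all $\xi\in\ell^2(G)$.
\end{prop}

\begin{proof}
Otherwise there are $\xi_n$ with $a_j(\xi_n)=1$ and $a_{j-2}(\Delta\xi_n)\to0$. Let $\mathscr H$ be the ultrapower of $\ell^2(G)$ along a non-principal ultrafilter. By Lemma \ref{taylor},
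\begin{align*}
	\Phi\colon I^j\to\mathscr H,\quad\Phi(\vf)=(\vf\xi_n)_n,
\end{align*}
is a well defined, non-zero homomorphism of left $\RR$-modules which vanishes on $I^{j-2}\Delta$, and $\Psi=\Phi P_j$ is continuous for $\|\cdot\|_{(j)}$.

For $v\in\mathscr H$, the function $f_v(g)=\la\Psi(g),v\ra$ is $O(|g|^j)$. It is harmonic if $v$ is perpendicular to $\Psi(\RR\Delta)$. The latter space has finite dimension, since $I^{j-2}$ has finite codimension. Since $\dim\H^j(G,\mu)<\infty$, the $f_v$ form a space of finite dimension. Hence $W=\Phi(I^j)$ is an orthogonal representation of finite dimension.

Let $W'$ be the orthogonal complement of the fixed vectors in $W$ and $\Phi'$ be the $W'$-component of $\Phi$. The $G$-module $\RR/I^j$ has finite dimension and trivial composition factors. Thus $\Ext^1_{\R[G]}(\RR/I^j,W')=0$, by Lemma \ref{cohom}, and $\Phi'$ extends to a $G$-equivariant linear map $\RR\to W'$. By Lemma \ref{taylor}, the extension is continuous for $\|\cdot\|_{(j)}$, hence it is of the form $\vf\mapsto\vf v$ with $v\in W'$. We have $I^{j-2}\Delta v=0$. Since $W'$ has no fixed vectors, we get first $\Delta v=0$ and then $v=0$. Therefore $W'=0$, that is, $\Phi(I^{j+1})=0$.

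On $I^{2j}$, define $\omega(\vf)$ as the ultralimit of $\la\vf\xi_n,\xi_n\ra$. Then
\begin{align*}
	\omega(\psi^*\vf)=\la\Phi(\vf),\Phi(\psi)\ra\quad\text{for all $\vf,\psi\in I^j$.}
\end{align*}
In particular, $\omega$ is finite and vanishes on $I^{2j+1}$ and on $I^{2j-2}\Delta$. By \eqref{symbol} and Lemma \ref{posit}, $\omega=0$. This contradicts $\Phi\ne0$.
\end{proof}

\begin{cor}\label{decay}
For any $i\ge0$, there are $j$ and $C$ such that
\begin{align*}
	\|(k-1)\mu^n\|\le C(1+|k|)^jn^{-i}\quad\text{for all $k\in K$ and $n\ge1$.}
\end{align*}
\end{cor}

\begin{proof}
The numbers $b_j(n)=\max_{\alpha\in S^j}\|e_\alpha\mu^n\|$ are non-increasing in $n$, and $b_j\le2b_{j-1}$. Since $0\le\mu\le1$, we have $\|\Delta\mu^n\|\le1/n$. With $j_i=1+2i\,c!$, Proposition \ref{subell} gives $b_{j_i}(2n)\le C_ib_{j_{i-1}}(n)/n$ for $i\ge1$. Hence $b_{j_i}(n)=O(n^{-i})$. Now apply \eqref{flat} and Lemma \ref{taylor}.
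\end{proof}

\subsection{Finiteness of the kernel}
Since $j$ grows with $i$, Corollary \ref{decay} says nothing about elements $k$ whose length is a large power of $n$. We reach these by induction along a central series of $N$.

In what follows, words and group elements depend on $n$. We call them \emph{moderate} if their length is bounded by a polynomial in $n$ and \emph{short} if it is bounded by a polynomial in $\ln n$. We write $\vf\approx\psi$ if $\|\vf-\psi\|=O(n^{-i})$ for all $i$. A relation which holds for all moderate or short choices holds uniformly under given bounds on the lengths, as one sees by making the worst choice for each $n$. Therefore we may add polynomially many such relations. By Corollary \ref{decay},
\begin{align}\label{short}
	(k-1)\mu^n\approx0\quad\text{for short $k\in K$.}
\end{align}

For $x\in N$, let $\vf_x$ be the restriction of $\vf\in\ell^1(G)$ to the fiber of $G\to N$ over $x$. Decomposing $\ell^2(G)$ according to the fibers, we see that $\|\vf_x\|\le\|\vf\|$. We write $\mu^n_x=(\mu^n)_x$. Since $\mu$ has an exponential moment,
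\begin{align}\label{fibers}
	\mu^n\approx\sum_{|x|\le n^2}\mu^n_x,
\end{align}
and the sum has polynomially many terms.

Choose generators $g_1,\dots,g_r$ of $G$ such that the subgroups $N_i\subseteq N$ generated by the images of $g_1,\dots,g_i$ satisfy $[N,N_i]\subseteq N_{i-1}$, where $N_0=\{1\}$. To obtain them, lift generators of a central series with cyclic factors and append $S$. By an \emph{$i$-word} we mean a word in $g_1^{\pm1},\dots,g_i^{\pm1}$. We will use that subgroups of $N$ are polynomially distorted \cite{Os} and have polynomial Dehn functions \cite{GHR}. Consider the following statements.
\begin{enumerate}
\item[(P$_i$)] For any moderate $i$-word $w$ and moderate $x\in N$, there is $w'\in G$ such that $w\mu^n_x\approx\mu^n_xw'$.
\item[(Q$_i$)] If $k\in K$ is a product of a bounded number of moderate $i$-words and short elements of $G$, then $(k-1)\mu^n\approx0$.
\end{enumerate}

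\begin{lem}\label{ptoq}
{\rm(P$_i$)} implies {\rm(Q$_i$)}.
\end{lem}

\begin{proof}
Let $\tau\in K$ be short and $w$ be a moderate $i$-word. For moderate $x$, \eqref{short} gives
\begin{align*}
	(\tau-1)w\mu^n_x\approx\big((\tau-1)\mu^n\big)_xw'\approx0.
\end{align*}
By \eqref{fibers}, we obtain
\begin{align}\label{replace}
	(\tau-1)w\mu^n\approx0.
\end{align}
Thus $guw\mu^n\approx gu'w\mu^n$ for any $g\in G$ and any short $u,u'$ with the same image in $N$.

If $u$ is short and $a$ is a letter of an $i$-word, then $au$ has the same image as $ua'$ for some short $i$-word $a'$. Using this, we move the rightmost short factor of $k$ to the left, one letter at a time, and merge it with the other short factors as we meet them. At each of the polynomially many steps, the expression to its right is a moderate $i$-word. We arrive at $k\mu^n\approx uw\mu^n$ with $uw\in K$. The image of $u$ is then in $N_i$, so we can replace $u$ by a short $i$-word.

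We may therefore assume that $k$ is a moderate $i$-word. By the bound on the Dehn function of $N_i$, it is freely equal to a product of polynomially many words $w_l^{-1}\tau_lw_l$, where the $w_l$ are moderate $i$-words and the $\tau_l\in K$ come from a finite set of relators. Hence
\begin{align*}
	\|(k-1)\mu^n\|\le\sum_l\|(\tau_l-1)w_l\mu^n\|,
\end{align*}
and \eqref{replace} applies.
\end{proof}

\begin{lem}\label{induct}
{\rm(P$_i$)} holds for all $0\le i\le r$.
\end{lem}

\begin{proof}
The case $i=0$ is trivial. Assume (P$_{i-1}$), hence also (Q$_{i-1}$). Since we can move the letters of a word one at a time, it suffices to treat $w=g=g_i^{\pm1}$. For $y\in N$, choose an $(i-1)$-word $v_y$ of length polynomial in $|y|$ such that $w_y=gv_y$ has image $ygy^{-1}$ in $N$, with $v_1$ empty. For $0\le t\le n$, set
\begin{align*}
	Z_t=\mu^{n-t}\sum_{y\in N}w_y\mu^t_y.
\end{align*}
Then $Z_0=\mu^ng$ and
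\begin{align*}
	Z_{t+1}-Z_t=\sum_{s\in G}\sum_{y\in N}\mu(s)\,\mu^{n-t-1}(w_{sy}s-sw_y)\mu^t_y.
\end{align*}
The terms with $|s|>(\ln n)^2$ or $|y|>n^2$ have total $\ell^1$-norm smaller than any power of $1/n$. In the other terms, $w_{sy}s$ and $sw_y$ have the same image in $N$, so that
\begin{align*}
	w_{sy}s-sw_y=sw_y(k-1)=(k'-1)sw_y
\end{align*}
with $k$ and $k'$ as in (Q$_{i-1}$). Let $n'=\lfloor(n-1)/2\rfloor$. If $t\ge n'$, then $\|(k-1)\mu^t_y\|\le\|(k-1)\mu^{n'}\|$. If $t<n'$, then $\|\mu^{n-t-1}(k'-1)\|\le\|(k'^{-1}-1)\mu^{n'}\|$, by taking adjoints. In either case, (Q$_{i-1}$) applies. Summing over $s$, $y$, and $t$, we get
\begin{align*}
	\mu^ng\approx\sum_yw_y\mu^n_y.
\end{align*}
The term $w_y\mu^n_y$ lies over $yg$. Restricting to the fiber over $xg$ and using (P$_{i-1}$), we obtain
\begin{align*}
	\mu^n_xg\approx gv_x\mu^n_x\approx g\mu^n_xv'
\end{align*}
for some $v'\in G$. Thus $w'=gv'^{-1}$ is as required.
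\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
By (Q$_r$), we have $(k-1)\mu^n\approx0$ for all moderate $k\in K$. The image of $\mu^n$ in $N$ is positive definite, hence maximal at $1$. Since most of its mass lies in the ball of radius $n^2$, the number $\mu^n(K)$ is bounded from below by a negative power of $n$.

Let $\kappa_n$ be the restriction of $\mu^n$ to $K$, divided by $\mu^n(K)$. Then $(k-1)\kappa_n\approx0$ for moderate $k\in K$, and the mass of $\kappa_n$ outside of $B(n^2)$ decays faster than any power of $n$. Since the $\kappa_n$ are self-adjoint,
\begin{align*}
	\kappa_n\approx\kappa_{n+1}\kappa_n=(\kappa_n\kappa_{n+1})^*\approx\kappa_{n+1}.
\end{align*}
Hence $\kappa_n$ converges in norm to an operator $\kappa$ with $(k-1)\kappa=0$ for all $k\in K$. Since $G$ is amenable, by \ref{f2}, the probability measures $\kappa_n$ have norm one, and so $\kappa\ne0$. Thus $K$ fixes a non-zero vector of $\ell^2(G)$ and is finite. Being finitely generated and finite-by-nilpotent, $G$ is virtually nilpotent.
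\end{proof}

\section{Groups of unbounded class}
\label{seciso}

The proof of Theorem \ref{thmc} uses the method of multiplicities, which Dvir, Kopparty, Saraf, and Sudan applied to Kakeya sets \cite{DKSS}. The pruning of $F$ below is familiar from Erschler's work on wreath products \cite{Er}.

Define \emph{$b$-trees} in $\R^n$ recursively: $\R^0$ is a $b$-tree, and $T\subseteq\R^n$ is a $b$-tree if its projection $T'$ to the first $n-1$ coordinates is a $b$-tree and each point of $T'$ has at least $b$ preimages in $T$. We need the Schwartz--Zippel lemma with multiplicities for such sets.

\begin{lem}\label{tree}
If $q\ne0$ is a polynomial on $\R^n$ and $T$ is a $b$-tree, then the order of vanishing of $q$ at some point of $T$ is at most $(\deg q)/b$.
\end{lem}

\begin{proof}
We use induction on $n$. Let $e$ be the degree of $q$ in the last variable and $q_e$ be the leading coefficient. There are $a'\in T'$ and a partial derivative $D$ of order at most $(\deg q-e)/b$ with $Dq_e(a')\ne0$. The polynomial $Dq(a',\cdot)$ has degree $e$. Hence it vanishes to order at most $e/b$ at one of the preimages of $a'$.
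\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
Let $k=1+\lfloor\log_2|F|\rfloor$, and suppose that $|F|>2k|\partial F|$. Choose a torsion-free nilpotent quotient $N$ of class exactly $k$. It is a lattice in a simply connected nilpotent Lie group, whose Lie algebra $\mathfrak n$ has class $k$ and dimension $p\ge k$. Write $\log\colon G\to\mathfrak n$ for the induced map, and let $S'$ be the set of $s\in S$ with $\log s\ne0$. The elements of $S'$ have infinite order, and their logarithms generate $\mathfrak n$.

At most $|\partial F|$ of the cosets $g\la s\ra$, $s\in S'$, meet $F$. As long as one of them contains at least one, but fewer than $2k$ points of the current set, we delete these points. In total, we delete fewer than $2k|\partial F|$ points. We end with a non-empty $F'\subseteq F$ which has at least $2k$ points in each such coset which it meets.

Fix $g\in F'$. Since the $\log s$ generate $\mathfrak n$, there are $s_1,\dots,s_n\in S'$ such that the image of
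\begin{align*}
	\Pi\colon\R^n\to\mathfrak n,\quad
	\Pi(a)=\log\big(g\exp(a_1\log s_1)\cdots\exp(a_n\log s_n)\big),
\end{align*}
has interior points. By the Campbell--Hausdorff formula, $\Pi$ is polynomial of degree at most $k$. The set $T$ of $a\in\Z^n$ with $gs_1^{a_1}\cdots s_i^{a_i}\in F'$ for all $i$ is a $2k$-tree.

Since $|F|<2^k\le2^p$, there is $\theta<2$ with $|F|<\theta^p$. For large integers $l$, we then have
\begin{align*}
	\binom{\lfloor\theta l\rfloor+p}{p}>|F|\binom{l-1+p}{p}.
\end{align*}
Hence there is a polynomial $P\ne0$ on $\mathfrak n$ of degree at most $\theta l$ which vanishes to order at least $l$ at all points of $\log F$. Then $P\circ\Pi$ is non-zero, has degree at most $k\theta l$, and vanishes to order at least $l$ on $T$. Lemma \ref{tree} gives $l\le\theta l/2$, a contradiction.
\end{proof}

\section{Perturbations}
\label{secper}

We now prove Theorem \ref{thmd}. We first write down the function $h$. We then correct its gradient to a field without divergence and read off $A$ from the two fields. The last step is in the spirit of Calabi \cite{Ca}.

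\subsection{Invariant data}
Let $\chi\colon\Gamma\to\R$ be a non-zero homomorphism. By a partition of unity, there is a smooth $u$ on $M$ with $u(gx)=u(x)+\chi(g)$. The invariant function $Lu$ has mean zero on the closed orbifold $\Gamma\backslash M$. Subtracting an invariant function, we may therefore assume that $Lu=0$. The field $\nabla u$ is invariant, hence bounded.

The assumption on $J$ excludes $M=\R$, so $\dim M\ge2$. The critical set of a non-constant solution of $Lu=0$ has locally finite Hausdorff measure of codimension two \cite{HHHN}. Thus $U=\{\nabla u\ne0\}$ is invariant, open, dense, and connected. We may assume that $x_0\in U$ has trivial isotropy and that $u(x_0)=0$. Choose a small closed coordinate ball $B_0\subseteq U$ about $x_0$ with pairwise disjoint translates.

Let $V_1\ge0$ be smooth, of integral one, and supported in the interior of $B_0$. Set $V_g=V_1\circ g^{-1}$ and $V=\sum_gV_g$. Since $U$ is connected, there are smooth vector fields $Y_s$ with compact support in $U$ such that
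\begin{align}\label{ys}
	\dv Y_s=V_1-V_s\quad\text{for all $s\in S$.}
\end{align}
Let $\psi_g=\psi_1\circ g^{-1}$ be a smooth partition of unity with compact supports such that $\psi_1=1$ on $B_0$. For a function $f$ on $\Gamma$, set
\begin{align*}
	\hat f=\sum_gf(g)\psi_g
	\quad\text{and}\quad
	|df|(g)=\sum_{s\in S}|f(gs)-f(g)|.
\end{align*}
We view functions on $M$ as functions on $\Gamma$ via $g\mapsto gx_0$.

Let $\bar J$ be the least concave majorant of $J+1$. It is non-decreasing and satisfies the same assumption as $J$. Choose a smooth non-increasing $\alpha\colon[1,\infty)\to(0,1]$ with $|t\alpha'(t)|\le\alpha(t)$ which tends to zero so slowly that
\begin{align}\label{slow}
	\Lambda(r)\bar J(r)/r\to0,\quad\text{where $\Lambda=1-\ln\alpha$.}
\end{align}
If $J(r)=o(r/\ln\ln r)$, we take $\alpha(t)=(2+\ln t)^{-2}$. The function
\begin{align*}
	\phi(t)=\exp\int_1^t\alpha(\tau)\frac{d\tau}\tau
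\end{align*}
is $O(t^d)$ for all $d>0$, and it is bounded in the second case.

Below, $\ve>0$ is small and $r_0$ is large in terms of $\ve$. Constants $C$ depend on neither of them. We set
\begin{align*}
	\rho(g)=|g|+r_0\quad\text{and}\quad\sigma(g)=\bar J(\rho(g))/\ve
\end{align*}
and also write $\sigma$ for $\hat\sigma$. Note that $1/\sigma\le\ve$.

\begin{lem}\label{hardy}
For all finitely supported $f$ on $\Gamma$, we have $\sum|f|/\sigma\le C\ve\sum|df|$.
\end{lem}

\begin{proof}
Let $R_i=2^ir_0$, $i\ge0$. Choose a partition of unity on $\Gamma$ by functions $\zeta_i$ which are $2/R_i$-Lipschitz and supported in $\{R_i/2\le\rho\le2R_i\}$. By the coarea formula,
\begin{align*}
	\sum|\zeta_if|\le\bar J(2R_i)\sum|d(\zeta_if)|.
\end{align*}
By concavity, $\bar J(2R_i)\le4\bar J(\rho)$ on the support of $\zeta_i$. Summing over $i$, we get
\begin{align*}
	\sum|f|/\bar J(\rho)\le C\sum|df|+C\sum|f|/\rho.
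\end{align*}
For large $r_0$, the last term is at most half of the left side.
\end{proof}

\subsection{An approximate solution}
For $u\in\R$ and $\sigma\ge1$, let $t=\sqrt{u^2+\sigma^2}$, $v=u/\sigma$, and
\begin{align*}
	\Phi(u,\sigma)=\phi(t)\tanh v.
\end{align*}
On $M$, we set $h_0=\Phi(u,\sigma)$ and $m=\Phi_u(u,\sigma)$.

\begin{lem}\label{approx}
We have $0<m\le C\phi(t)$ and
\begin{align*}
	|\nabla m|\le Cm/\sigma,\quad
	|\nabla h_0-m\nabla u|\le C\ve m,\quad
	|Lh_0|\le C\ve m.
\end{align*}
\end{lem}

\begin{proof}
With $\alpha=\alpha(t)$ and $\Lambda=\Lambda(t)$, we compute
\begin{align*}
	\Phi_u=\frac\phi\sigma\Big(\alpha\frac{v\tanh v}{1+v^2}+\sech^2v\Big),
	\quad
	\Phi_\sigma=\frac\phi\sigma\Big(\alpha\frac{\tanh v}{1+v^2}-v\sech^2v\Big).
\end{align*}
Thus $\Phi_u$ is comparable with $q\phi/\sigma$, where $q=\alpha/(1+|v|)+e^{-2|v|}$. Distinguishing between $|v|\le\Lambda$ and $|v|\ge\Lambda$, we see that $|v|^ie^{-2|v|}\le C\Lambda^iq$ for $i=1,2$. On functions of $v$, the operators $\sigma\partial_u$ and $\sigma\partial_\sigma$ act as $\partial_v$ and $-v\partial_v$. Applied to $\ln\phi$ and $\ln\alpha$, they give bounded functions. Therefore
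\begin{align}\label{derphi}
	|\Phi_\sigma|\le C\Lambda\Phi_u
	\quad\text{and}\quad
	|\Phi_{uu}|+\Lambda^{-1}|\Phi_{u\sigma}|+\Lambda^{-2}|\Phi_{\sigma\sigma}|\le C\Phi_u/\sigma.
\end{align}
On the support of $\psi_g$, we have $t\le C\rho(g)$ for large $r_0$, hence $\Lambda(t)\le C\Lambda(\rho(g))$. By concavity, $|\nabla\sigma|+|L\sigma|\le C\bar J(\rho(g))/(\ve\rho(g))$ there. By \eqref{slow}, we can choose $r_0$ such that
\begin{align*}
	\Lambda(t)(|\nabla\sigma|+|L\sigma|)\le\ve
\end{align*}
on $M$. The assertions now follow from \eqref{derphi}, the chain rule, and $Lu=0$.
\end{proof}

In particular, $|\nabla\ln m|\le C\ve$. Thus $m$ and $\hat m$ are comparable, and $|\nabla\hat m|+|L\hat m|\le C\ve\hat m$. Applying Lemma \ref{hardy} to $mf$ and absorbing the term which contains $dm$, we obtain
\begin{align}\label{whardy}
	\sum m|f|/\sigma\le C\ve\sum m|df|
\end{align}
for all finitely supported $f$. Next we sweep the error $Lh_0$ onto the balls $gB_0$, away from the critical points of $u$.

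\begin{lem}\label{sweep}
There is a smooth $w$ with $|w|+|\nabla w|\le C\ve m$ such that $h=h_0+w$ satisfies $Lh=-Vw$.
\end{lem}

\begin{proof}
We have to solve $(L+V)w=-Lh_0$. Solving on $\Gamma\backslash M$, we find an invariant $\beta>0$ with $(L+V)\beta=1$. For small $\ve$,
\begin{align*}
	(L+V)(\beta\hat m)=\hat m+\beta L\hat m-2\la\nabla\beta,\nabla\hat m\ra\ge\hat m/2.
\end{align*}
By Lemma \ref{approx} and the maximum principle, the solutions with zero boundary values on relatively compact smooth domains are bounded in absolute value by $C\ve\beta\hat m$. Let $w$ be a limit of these along an exhaustion. The bound on $\nabla w$ follows from interior estimates, which are uniform by cocompactness.
\end{proof}

By Lemmata \ref{approx} and \ref{sweep}, we have
\begin{align}\label{gradh}
	|h|\le C\phi(t)\quad\text{and}\quad|\nabla h-m\nabla u|\le C\ve m.
\end{align}

\subsection{Correction of the flux}

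\begin{lem}\label{flux}
There is a smooth vector field $Y$ with $\dv Y=Vw$ and $|Y|\le C\ve m$, supported in the $\Gamma$-translates of a compact subset of $U$ which does not depend on $\ve$.
\end{lem}

\begin{proof}
Let $a(g)=\int V_gw$, and let $f$ be finitely supported. Since $\hat f=f(g)$ on $gB_0$, we have $\sum af=-\int\la\nabla h,\nabla\hat f\ra$. Since $Lu=0$, we also have $\int m\la\nabla u,\nabla\hat f\ra=-\int\hat f\la\nabla m,\nabla u\ra$. Hence, by \eqref{gradh}, Lemma \ref{approx}, and \eqref{whardy},
\begin{align*}
	\Big|\sum af\Big|\le C\sum m|f|/\sigma+C\ve\sum m|df|\le C\ve\sum m|df|.
\end{align*}
By the Hahn--Banach theorem, there are numbers $b(g,s)$ with $|b(g,s)|\le C\ve m(g)$ such that
\begin{align*}
	\sum_ga(g)f(g)=\sum_{g,s}b(g,s)\big(f(g)-f(gs)\big)
\end{align*}
for all finitely supported $f$. Taking $f(g)=V_g(x)$ and using \eqref{ys}, we see that $\sum b(g,s)g_*Y_s$ has divergence $\sum a(g)V_g$.

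The function $V_g(w-a(g))$ has integral zero and is bounded by $C\ve m(g)$. By the Poincar\'e lemma with compact supports, for example in the form of Bogovski\u{\i}'s integral formula, it is the divergence of a smooth field with support in $gB_0$ and norm at most $C\ve m(g)$. The sum of all these fields is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmd}]
Let $X=\nabla h$. By Lemmata \ref{sweep} and \ref{flux}, $\dv(X-Y)=0$. On the translates of the compact set in Lemma \ref{flux}, which contains $B_0$, the function $|\nabla u|$ is bounded away from zero. For small $\ve$, \eqref{gradh} gives $|X|\ge m/C$ there. Hence $h$ is not constant, and $|Y|\le C\ve|X|$. The field of symmetric endomorphisms
\begin{align*}
	A=\id-\frac{X\otimes Y+Y\otimes X}{|X|^2}+\frac{\la X,Y\ra}{|X|^4}X\otimes X,
\end{align*}
extended by $\id$ outside of the support of $Y$, is smooth and satisfies $|A-\id|\le C\ve$ and $AX=X-Y$. Therefore $L_Ah=0$. Since $t=O(|x|)$, the growth assertions follow from \eqref{gradh}. Since $\ve$ was arbitrarily small, the proof is complete.
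\end{proof}

\section{The converse and its applications}
\label{secfin}

The last ingredient is due to Amir and Kozma for Cayley graphs \cite{AK} and to Polymerakis for Riemannian coverings \cite{Po}. We include a short argument which covers our setting.

\begin{lem}\label{subexp}
If $L$ satisfies \ref{l1}, then $\Gamma$ has subexponential growth.
\end{lem}

\begin{proof}
Suppose that the growth is exponential. Then the Sobolev inequality $\|f\|_6\le C\|df\|_2$ holds for finitely supported functions on $\Gamma$ \cite{CS1}. Let $\mathcal G_\Omega$ be the Dirichlet Green function, with pole $x_0$, of a relatively compact smooth domain $\Omega$. The Dirichlet energy of $\min(\mathcal G_\Omega,1)$ is at most one. By the local Poincar\'e inequality, its averages over the translates of a fixed ball form a function on $\Gamma$ whose energy, and hence whose $\ell^6$-norm, is bounded independently of $\Omega$. Thus $M$ has a Green function $\mathcal G$, and the averages of $\min(\mathcal G,1)$ are in $\ell^6(\Gamma)$.

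On the other hand, $|\nabla\ln\mathcal G|\to0$ at infinity. Otherwise, by the local Harnack inequality, normalized translates of $\mathcal G$ would subconverge to a non-constant positive $L$-harmonic function. Hence $\mathcal G(x)\ge e^{-o(|x|)}$, and the $\ell^6$-bound gives $|B(r)|\le e^{o(r)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
The implication from \eqref{a1} to \eqref{a2} is known. If $\Gamma$ is virtually nilpotent, then $M$ satisfies volume doubling and the scale invariant Poincar\'e inequality \cite{CS2}. These imply the Harnack inequality and the H\"older estimate for every $L_A$ \cite{Sa}, hence \ref{l1} and \ref{l2}. They also imply \ref{l3} \cite{CM,Li}. Clearly \eqref{a2} implies \eqref{a3}.

Assume \eqref{a3}, and suppose that $\Gamma$ is not virtually nilpotent. By Theorem \ref{thmb}, we may replace $\Gamma$ by a subgroup of finite index which has unbounded class. In particular, $\Hom(\Gamma,\R)\ne0$. By Theorem \ref{thmc},
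\begin{align}\label{profile}
	J(r)\le2(1+\log_2|B(r)|),
\end{align}
and the right side is $o(r)$, by Lemma \ref{subexp}. Theorem \ref{thmd} now provides $A$ with $\sup|A-\id|\le\ve$ such that $L_A$ violates \ref{l2}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{core}]
One direction is contained in Theorem \ref{thma}. For the other, we argue as in the preceding proof. Now \eqref{profile} gives $J(r)=o(r/\ln\ln r)$, and the last assertion of Theorem \ref{thmd} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corf}]
Let $T$ be the normal subgroup, and assume \ref{l3}. We may suppose that \ref{f1} applies. Harmonic functions of linear growth on $\Gamma/T$ lift to such functions on $\Gamma$, so they form a space of finite dimension. Since $\Gamma/T$ is virtually solvable, it is virtually nilpotent \cite[Theorem 1.4]{MY}.

Let $G\subseteq\Gamma$ have finite index. Either $G\cap T$ is a torsion group, or $T$ is infinite and simple, and then $G\cap T=T$ is perfect. In both cases, $G\cap T$ is trivial in every torsion-free nilpotent quotient of $G$. The Hirsch length of such a quotient is therefore at most that of $\Gamma/T$, and $G$ does not have unbounded class. By Theorem \ref{thmb}, $\Gamma$ is virtually nilpotent. The converse is contained in Theorem \ref{thma}.
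\end{proof}

\end{document}
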